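\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\CL}{\mathcal C_L}
\newcommand{\DL}{\mathcal D_L}
\newcommand{\one}{\mathbf 1}
\newcommand{\jx}{\langle\xi\rangle}

\title{Uniform level of the bootstrap test of concavity\\ under measurement error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the test of Benjrada, Durot and Lando for concavity of a distribution function observed under additive noise. It compares a deconvolution estimator with its least concave majorant, and is calibrated on bootstrap samples of size $m=o(n)$. Its level had been obtained only at distribution functions with an affine part, and for noise of smoothness order $\beta<1/2$. For every $\beta>0$, we prove that the level is controlled at all concave distribution functions with a bounded density, uniformly and without smoothness or moment conditions. This holds if $m=o(n/\log^2n)$, and up to $m=o(n)$ if the critical value is multiplied by a factor tending to one. The separation rate is optimal for $\beta<1/2$, and its exponent is arbitrarily close to optimal otherwise. For $\beta<1/2$ we also settle two conjectures of these authors. The noise need not have full support for the level to be exact, and the rejection probability need not tend to zero under strict concavity. In fact, unless $m=o(n/\log n)$, the unmodified test exceeds its level at a generic strictly concave distribution function.
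\end{abstract}

\section{Introduction}

Concavity of a distribution function $F$ on $[0,\infty)$, or equivalently monotonicity of its density, is among the oldest shape constraints in statistics. It is commonly tested through the distance between an estimator of $F$ and the least concave majorant of that estimator. Critical values may be taken from a least favorable distribution \cite{durot,KL} or, for more power, from a bootstrap \cite{seo,BS,fang}. The usual justification of the bootstrap needs a continuous limit distribution, and here the limit is a point mass whenever $F$ is strictly concave. For direct observations, Fang \cite{fang} deals with this by bounding the critical value below by a deterministic sequence. This gives pointwise and local level control, under differentiability and curvature conditions in the strictly concave case. A similar safeguard is used for moment inequalities \cite{AS}.

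Benjrada, Durot and Lando \cite{BDL} considered the problem when only $Y=X+\varepsilon$ is observed, where $X$ has distribution function $F$ and the characteristic function of $\varepsilon$ decays like $|\xi|^{-\beta}$. They draw bootstrap samples of size $m\ll n$ from the concave estimator. Their Theorem 7 states that the rejection probability tends to the nominal level $\gamma$ if $\beta<1/2$, the noise has support $\R$, and $F$ is concave with an affine part. They conjecture that the support condition can be relaxed, and that the rejection probability tends to zero if $F$ is strictly concave. Thus it was not known whether the test has level $\gamma$ on its null hypothesis, even pointwise. Errors such as the Laplace ($\beta=2$) were not covered at all.

Our main result, Theorem \ref{th:level}, shows that the test has asymptotic level $\gamma$ uniformly, for every $\beta>0$, with no lower bound imposed on the critical value. Theorem \ref{th:exact} proves the first conjecture, and Theorem \ref{th:power} gives separation rates together with lower bounds. Theorem \ref{th:strict} disproves the second conjecture. It also shows that $m\ll n$ is not enough even for pointwise validity: one needs $m\ll n/\log n$. Our sufficient condition for the unmodified test is $m\ll n/\log^2n$, and we have not closed the logarithmic gap between the two. Inflating the critical value by a factor that tends to one removes this restriction.

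The proof of Theorem \ref{th:level} does not pass to a limit distribution. We approximate the statistic by a Gaussian supremum that depends on $n$, and bound every error \emph{relative to the quantiles} of that supremum, whose order of magnitude is unknown. Several tools are borrowed. Deconvolution is treated as a Fourier multiplier, as in \cite{ST}. Strong approximation was used in deconvolution in \cite{BDHM,SMD}; the latter paper gives multiscale statements on monotonicity over a compact interval, for errors of any order, with a different statistic. Bootstrap bands for $F$ are studied in \cite{AKOW}. Subadditivity is used for size control in \cite{FS,HL,FSeo}, and Gaussian comparison and anti-concentration are used for the bootstrap in \cite{CCK15,CCK19}. Lack of uniformity of the $m$ out of $n$ bootstrap is known in other problems \cite{AG}, and category arguments for resampling methods appear in \cite{PvZ}.

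Section \ref{sec:context} sets out the model and the assumptions, and Section \ref{sec:stat} introduces the statistic. The calibration and all the theorems are in Section \ref{sec:calib}. Appendix \ref{app:gauss} develops the Gaussian approximation, and Appendices \ref{app:level} and \ref{app:strict} contain the proofs of the theorems.

\section{Context}\label{sec:context}

\subsection{Notations}

We write $\R^+=[0,\infty)$, $\jx=(1+\xi^2)^{1/2}$, $\FF g(\xi)=\int e^{i\xi x}g(x)dx$, and $\star$ for convolution. The supremum norm is $\|u\|$ and the $L^p$ norm is $\|u\|_p$. The modulus of continuity of $u$ is $\omega_u$, and $[u]_s=\sup_{t>0}t^{-s}\omega_u(t)$. The least concave majorant of $u$ on $\R^+$ is $\M u$. The standard normal distribution function is $\Phi=1-\bar\Phi$. The $p$-quantile of a variable $S$ is $\inf\{u:\PP(S\le u)\ge p\}$. Finally, $m\ll n$ means $m/n\to0$.

\subsection{Model, objective and basic estimators}

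We observe $n$ independent copies of $Y=X+\varepsilon$. The variable $X\ge0$ has distribution function $F$ and a bounded density $f$. The noise $\varepsilon$ is independent of $X$, with known density $f_\varepsilon$ and characteristic function $\varphi_\varepsilon$. The distribution function and density of $Y$ are $F_Y$ and $f_Y$. The null hypothesis is that $F$ is concave on $\R^+$.

For $L\ge3$, let $\DL$ be the set of distribution functions on $\R^+$ with density $f\le L$, and let
\[
\CL=\{F\in\DL:\ F\text{ is concave on }\R^+,\ f\ge1/L\text{ on }(0,1/L)\}.
\]
Every concave $F$ with a bounded density belongs to $\CL$ for large $L$.

Given a kernel $K$ and a bandwidth $h>0$, put $K_h=h^{-1}K(\cdot/h)$ and
\[
M_h(\xi)=\frac{\FF K(h\xi)}{\varphi_\varepsilon(\xi)},\qquad A_h=\FF^{-1}M_h,
\]
so that $A_h\star f_\varepsilon=K_h$. If $\mathbb F_n$ is the empirical distribution function of the observations, the deconvolution estimators used in \cite{BDL} are
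\[
\tilde F_n^d=A_{h_n}\star\mathbb F_n,\qquad F_n^d=\tilde F_n^d-\tilde F_n^d(0).
\]

\subsection{Assumptions}

\noindent{\bf Assumption K.} {\it $K$ is real and symmetric, $\int K=1$, $\int(1+|x|)|K(x)|dx<\infty$, and $\FF K$ vanishes outside $[-1,1]$.}

\medskip
\noindent{\bf Assumptions E.} {\it $\varphi_\varepsilon$ is continuously differentiable and has no zero. For some $\beta,C>0$ and all $\xi$,
\begin{enumerate}
\item[\bf E1.] $|(1/\varphi_\varepsilon)'(\xi)|\le C\jx^{\beta-1}$;
\item[\bf E2.] $|\varphi_\varepsilon(\xi)|\le C\jx^{-\beta}$.
\end{enumerate}}

Condition {\bf E1} is the one in \cite{ST,BDL}, and it implies $|\varphi_\varepsilon(\xi)|\ge c\jx^{-\beta}$. The additional condition {\bf E2} says that $\beta$ is the exact order. Together they give $|\varphi_\varepsilon'(\xi)|\le C\jx^{-\beta-1}$. They hold for gamma, symmetric gamma and Laplace errors, and for the mixture simulated in \cite{BDL}.

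The bootstrap sample has size $m$ and uses a bandwidth $h_m$. We always assume that $m\to\infty$ and $m\ll n$.

\medskip
\noindent{\bf Assumption B.} {\it $h_n\asymp n^{-a}$, and
\begin{enumerate}
\item if $\beta<1/2$, then $2/(3+2\beta)<a<1$ and $h_m\asymp m^{-a}$;
\item if $\beta\ge1/2$, then $1/(1+2\beta)<a<1/\max(1,2\beta-1)$, $h_m=h_n$, and $m\ge n^{a'}$ for some $a'>a$.
\end{enumerate}}

For example, with Laplace errors one can take $h_n=h_m=n^{-1/4}$ and $m=\lfloor n^{0.9}\rfloor$. For some pointwise results, {\bf E2} is not needed and {\bf B} can be replaced by the following condition. For concave $F$, it is implied by the bandwidth conditions of \cite{ST}.

\medskip
\noindent{\bf Assumption B$'$.} {\it For $k\in\{m,n\}$, $kh_k^2\to0$ and $kh_k^\rho\to\infty$ for some $\rho>4\beta$.}

\medskip
We do not use conditions D$'$ and E$'$ of \cite[Theorems 6 and 7]{BDL}, which cannot be met as stated. Condition D$'$ makes $f$ continuous on $\R$, whereas a decreasing density on $\R^+$ jumps at zero. Condition E$'$ makes $f_\varepsilon$ bounded, so that $\varphi_\varepsilon\in L^2$, which contradicts {\bf E1} if $\beta<1/2$. We therefore read the two conjectures under the assumptions above.

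\section{The test statistic}\label{sec:stat}

A \emph{triple} is $\theta=(x,y,z)$ with $0\le x<y<z$. For a bounded continuous function $u$, put
\[
\lambda=\frac{z-y}{z-x},\qquad \Delta_\theta u=\lambda u(x)+(1-\lambda)u(z)-u(y).
\]
Since $\M u$ is the upper envelope of the chords of $u$,
\[
D(u):=\sup_{t\ge0}(\M u-u)(t)=\sup_\theta\Delta_\theta u .
\]
Hence $D$ is subadditive and positively homogeneous, and $D(u)\le\sup u-\inf u$. Adding a concave function to $u$ cannot increase $D(u)$. The statistic of \cite{BDL} is
\[
T_n=\sqrt n\,D(F_n^d)=\sqrt n\,D(\tilde F_n^d).
\]
The next inequality measures the effect of resampling from a concave majorant. Its error term involves only $D$, and so it is small whenever the statistic is small.

\begin{lemma}\label{lem:det}
Let $u,Z,\mu$ be bounded and continuous on $\R^+$, with $\mu$ concave. For $0\le t\le t'$,
\[
D(u+t\M Z)\ge D(u+t'\mu)-t'\{D(Z)+D(\mu-Z)\}.
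\]
\end{lemma}

\begin{proof}
We have $D(u+t'\mu)\le D(u+t\mu)$ and $u+t\mu=(u+t\M Z)+t(Z-\M Z)+t(\mu-Z)$. The function $Z-\M Z$ takes its values in $[-D(Z),0]$, so $D(Z-\M Z)\le D(Z)$. Subadditivity gives the result.
\end{proof}

\section{Calibration of the test}\label{sec:calib}

\subsection{Bootstrap calibration}

Let $v_n=\sup_{t\ge0}F_n^d(t)$ and $\hat F=\M F_n^d/v_n$, extended by zero to the negative half-line. This is a concave distribution function on $\R^+$. On the negligible event $v_n=0$, take the uniform distribution instead. In \cite{BDL} the divisor is $F_n^d(\infty)$. As $\M F_n^d(\infty)=v_n$, the two definitions agree whenever theirs gives a distribution function.

Draw $m$ independent observations from $\hat F_Y=\hat F\star f_\varepsilon$, and let $T_m^*$ be the statistic computed from them with bandwidth $h_m$. Fix $\gamma\in(0,1/2)$, and let $c_{\gamma,m}^*$ be the conditional $(1-\gamma)$-quantile of $T_m^*$. For a deterministic sequence $0\le\eta_n\to0$, we study the rejection probability
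\[
\pi_n(F)=\PP_F\big(T_n>(1+\eta_n)c_{\gamma,m}^*\big).
\]
The test of \cite{BDL} corresponds to $\eta_n=0$.

\subsection{Asymptotic properties of the test}

\begin{theorem}\label{th:level}
Assume {\bf K}, {\bf E} and {\bf B}, with any $\beta>0$, and
\begin{equation}\label{eq:m}
\sqrt{m/n}=o\big(\eta_n+1/\log n\big).
\end{equation}
Then, for every $L$,
\[
\limsup_{n\to\infty}\ \sup_{F\in\CL}\pi_n(F)\le\gamma .
\]
If $\beta<1/2$, the supremum converges to $\gamma$.
\end{theorem}

For $\eta_n=0$, condition \eqref{eq:m} reads $m\ll n/\log^2n$. For $\eta_n=(m/n)^{1/4}$ it always holds. The next three theorems do not assume \eqref{eq:m}.

\begin{theorem}\label{th:exact}
Let $\beta<1/2$. Assume {\bf K}, and either {\bf E} and {\bf B}, or {\bf E1} and {\bf B$'$}. If $F\in\CL$ is affine on an open interval $I\subset\R^+$ with $\PP(Y\in I)>0$, then $\pi_n(F)\to\gamma$.
\end{theorem}

Zero always belongs to the support of $\varepsilon$, by Lemma \ref{lem:var}. So $\PP(Y\in I)>0$ holds automatically if $F$ has positive slope on $I$. If $F$ is constant on $I$, the support of $X$ is an interval $[0,x_0]$, and the theorem applies with $I=(x_0,\infty)$ as soon as $\PP(\varepsilon>0)>0$. The proof shows that the limiting Gaussian process is almost surely not affine on $I$, which is the property conjectured in \cite{BDL}.

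Uniform level control does not come at the expense of the separation rate.

\begin{theorem}\label{th:power}
Assume {\bf K}, {\bf E} and {\bf B}.
\begin{enumerate}
\item If $\beta<1/2$, let $\sqrt n\,d_n\to\infty$. If $\beta\ge1/2$, let $d_n=n^{-1/2+a(\beta-1/2)+\epsilon}$ with $\epsilon>0$. Then $\pi_n(F)\to1$ uniformly over $\{F\in\DL:D(F)\ge d_n\}$.
\item Let $d_n=o(n^{-1/\max(2,1+2\beta)})$. If $\beta\ge1/2$, assume also that $|\varphi_\varepsilon^{(j)}(\xi)|\le C_j\jx^{-\beta-j}$ for all $j$. For any tests of asymptotic level $\gamma$ on $\CL$, the infimum of the power over $\{F\in\DL:D(F)\ge d_n\}$ is at most $\gamma+o(1)$.
\end{enumerate}
\end{theorem}

For $\beta\ge1/2$, the exponent in the first claim tends to the exponent $-1/(1+2\beta)$ of the second as $a\downarrow1/(1+2\beta)$ and $\epsilon\downarrow0$. The extra condition on $\varphi_\varepsilon$ holds for all the examples above.

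\subsection{About strict concavity}

The set $\CL$ is complete for the $L^1$ distance between densities. A property holds for \emph{generic} $F\in\CL$ if it holds on a countable intersection of dense open subsets. By Baire's theorem, it then holds on a dense set.

\begin{theorem}\label{th:strict}
Let $\beta<1/2$ and assume {\bf K}, {\bf E} and {\bf B}.
\begin{enumerate}
\item A generic $F\in\CL$ is strictly concave on $\R^+$ and satisfies $\limsup_n\pi_n(F)\ge\gamma$. This also holds under {\bf K}, {\bf E1} and {\bf B$'$}.
\item If $\eta_n=0$ and $m\log n/n\not\to0$, there is $\gamma'>\gamma$ such that a generic $F\in\CL$ satisfies $\limsup_n\pi_n(F)\ge\gamma'$.
\item For each strictly concave $F\in\CL$, there is a sequence $\bar m_n\to\infty$ such that $\pi_n(F)\to0$ whenever $m\le\bar m_n$.
\end{enumerate}
\end{theorem}

So the conjectured convergence to zero holds if $m$ may be chosen according to $F$, but no single choice of $m$ achieves it for all strictly concave $F$.

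The mechanism behind the second claim is as follows. Where $F$ is affine, $\hat F$ has some random curvature, which lowers the bootstrap statistic by about $\sqrt{m/n}$ local standard deviations. If $F$ has polynomially many nearly affine pieces, the maximum over them fluctuates by only about $1/\sqrt{\log n}$ standard deviations, and the loss is no longer negligible.

We do not know whether \eqref{eq:m} can be weakened to $m\ll n/\log n$ when $\eta_n=0$, nor whether the bound $\gamma$ in Theorem \ref{th:level} is attained when $\beta\ge1/2$.

\appendix

\section{Gaussian approximation}\label{app:gauss}

\subsection{Conventions and tools}

Unless stated otherwise, {\bf K}, {\bf E} and {\bf B} are in force. The function $F\in\DL$ may depend on $n$, which makes all bounds uniform. The positive constants $c,C$ do not depend on $n$ or $F$, and inequalities are meant for large $n$. We put $\kappa=\sqrt{m/n}$.

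By \cite{KMT}, the uniform empirical process of $k$ observations can be coupled with a Brownian bridge, with uniform error $O_P(k^{-1/2}\log k)$. We generate the two samples by quantile transformation from two independent such couplings. Their empirical processes $\alpha_n=\sqrt n(\mathbb F_n-F_Y)$ and $\alpha_m^*=\sqrt m(\mathbb F_m^*-\hat F_Y)$ then satisfy
\begin{equation}\label{eq:kmt}
\|\alpha_n-B\circ F_Y\|=O_P(n^{-1/2}\log n),\qquad
\|\alpha_m^*-B^*\circ\hat F_Y\|=O_P(m^{-1/2}\log m),
\end{equation}
where $B,B^*$ are independent bridges. Recall that $[B]_s<\infty$ almost surely for $s<1/2$. The symbol $O_P$ refers to the joint law, and $\PP^*$ is the probability given all variables attached to the original sample. If $\PP(E_n)\to0$, then $\PP^*(E_n)=o_P(1)$.

Besides Dudley's entropy bound, we use four Gaussian facts.
\begin{enumerate}
\item[(G1)] \emph{Isoperimetry} \cite{bog}. Let $S$ be the finite supremum of a separable centered Gaussian family with standard deviations at most $\bar\sigma$. If $\PP(S>u)\le\bar\Phi(x)$, then $\PP(S>u+\bar\sigma t)\le\bar\Phi(x+t)$ for $t\ge0$.
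\item[(G2)] \emph{Nazarov's inequality} \cite{CCK17}. If $V_1,\dots,V_N$ are jointly Gaussian and standard, then for $b_i\in\R$ and $t>0$,
$\PP(V_i\le b_i+t\ \forall i)\le\PP(V_i\le b_i\ \forall i)+t(\sqrt{2\log N}+2)$.
\item[(G3)] Let $V$ be centered Gaussian in a separable Banach space, and let $\Xi\ge0$ be convex and continuous with $\Xi(0)=0$. Then $\Xi(V)$ has no atom in $(0,\infty)$. As in \cite{BDL}, this follows from \cite[Theorem 11.1]{DLS}, because $0$ is in the support of $V$.
\item[(G4)] If $E$ is a symmetric Borel set and $g$ has Cameron--Martin norm at most $t$, then $\PP(V-g\in E)\ge e^{-t^2/2}\PP(V\in E)$ \cite{bog}.
\end{enumerate}

\subsection{The deconvolution operator}

Let $\chi_0$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For $j\ge1$, let $\chi_j(\xi)=\chi_0(2^{-j}\xi)-\chi_0(2^{1-j}\xi)$. For bounded $u$, write $\omega_0(u)=\|u\|$ and $\omega_j(u)=\omega_u(2^{-j})$ for $j\ge1$.

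\begin{lemma}\label{lem:dyadic}
Let $|M(\xi)|+\jx|M'(\xi)|\le\jx^r$ and $M^{[j]}=\FF^{-1}[M\chi_j]$. Then $\|M^{[j]}\|_1\le C2^{jr}$ and $\|M^{[j]}\star u\|\le C2^{jr}\omega_j(u)$.
\end{lemma}

\begin{proof}
The first bound follows from Carlson's inequality $\|g\|_1^2\le C\|\FF g\|_2\|(\FF g)'\|_2$, and it gives the second for $j=0$. For $j\ge1$, we have $M^{[j]}=(M^{[j-1]}+M^{[j]}+M^{[j+1]})\star\FF^{-1}\chi_j$. The last factor is a dilate of a fixed Schwartz function with integral zero, so $\|\FF^{-1}\chi_j\star u\|\le C\omega_j(u)$.
\end{proof}

Under {\bf K} and {\bf E1}, the lemma applies to $M_h$ with $r=\beta$ and to $\xi M_h$ with $r=\beta+1$, up to constants independent of $h\in[0,1]$. Hence $\|A_h\|_1\le Ch^{-\beta}$ and
\begin{equation}\label{eq:op}
\|A_h\star u\|\le C\sum_{2^j\le2/h}2^{j\beta}\omega_j(u),\qquad
\omega_{A_h\star u}(t)\le C\sum_{2^j\le2/h}\min(1,2^jt)2^{j\beta}\omega_j(u).
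\end{equation}
Suppose that $\beta<s<1/2$ and $[u]_s<\infty$. Then $A_0\star u:=\sum_jM_0^{[j]}\star u$ converges uniformly, and \eqref{eq:op} holds for $h=0$. The lemma also applies to $(M_h-M_0)/h$ with $r=\beta+1$. Summing $\min(1,2^jh)2^{j(\beta-s)}$ over $j$, we get
\begin{equation}\label{eq:op0}
\|A_h\star u-A_0\star u\|+\omega_{A_0\star u}(h)\le Ch^{s-\beta}(\|u\|+[u]_s).
\end{equation}

From now on, $h=0$ if $\beta<1/2$ and $h=h_n$ if $\beta\ge1/2$. Define
\[
G=A_h\star(B\circ F_Y),\qquad G^*=A_h\star(B^*\circ F_Y),\qquad \hat G=A_h\star(B^*\circ\hat F_Y).
\]
These processes are continuous and vanish at infinity.

On an enlarged probability space, $B\circ F_Y(t)=\int\{\one_{y\le t}-F_Y(t)\}\sqrt{f_Y(y)}\,dW(y)$ for a white noise $W$. For a compactly supported step function $\psi$, let $\psi^\dagger=\FF^{-1}[M_h(-\cdot)\FF\psi]\in L^2$. Fubini's theorem, followed by an $L^2$ limit if $h=0$, gives
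\begin{equation}\label{eq:wn}
\int\psi\,dG=\int\psi^\dagger\sqrt{f_Y}\,dW-\Big(\int\psi^\dagger f_Y\Big)\int\sqrt{f_Y}\,dW .
\end{equation}
The left side is a finite combination of increments of $G$, and its variance is $\operatorname{Var}\psi^\dagger(Y)$. By Plancherel's identity, with the convention $K_0\star g=g$,
\begin{equation}\label{eq:adj}
\int\psi^\dagger\,(f_\varepsilon\star g)=\int\psi\,(K_h\star g),\qquad g\in L^2 .
\end{equation}
In particular, $|\int\psi^\dagger f_Y|\le C\|\psi\|_1$.

\begin{lemma}\label{lem:var}
Let $\ell>0$ be small, with $\ell=h$ if $\beta\ge1/2$.
\begin{enumerate}
\item For $\psi=\one_{(t,t+\ell]}$, we have $\|\psi^\dagger\|_2\le C\ell^{1/2-\beta}$. Moreover, $\|(\cdot-t)\psi^\dagger\|_2$ is at most $C\ell$ if $\beta<1/2$, and is $o(\ell^{1/2-\beta})$ if $\beta\ge1/2$.
\item If $f_Y\ge c$ on $[y-c,y+c]$ and $\theta=(y-\ell,y,y+\ell)$, then $\operatorname{Var}\Delta_\theta G\ge c'\ell^{1-2\beta}$.
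\item Zero belongs to the support of $\varepsilon$.
\end{enumerate}
If $\beta<1/2$, these claims hold under {\bf K} and {\bf E1} alone, with lower bound $c'\ell$ in the second.
\end{lemma}

\begin{proof}
For the first claim take $t=0$. Then $|\FF\psi|\le\min(\ell,2/|\xi|)$ and $|(\FF\psi)'|\le C\ell/\jx$. Plancherel's identity gives the bound on $\|\psi^\dagger\|_2$, and also $\|x\psi^\dagger\|_2^2\le C\ell^2\int_{|\xi|\le1/h}\jx^{2\beta-2}d\xi$, which yields the rest.

For the second, $\Delta_\theta G=\int\psi\,dG$ with $\psi=(\one_{(y,y+\ell]}-\one_{(y-\ell,y]})/2$, and $|\FF\psi|=(1-\cos\ell\xi)/|\xi|$. Integrate over $|\xi|\le c/\ell$, where $\FF K(h\xi)\ge1/2$. By {\bf E2} this gives $\|\psi^\dagger\|_2^2\ge c\ell^{1-2\beta}$, and by $|\varphi_\varepsilon|\le1$ alone it gives $\|\psi^\dagger\|_2^2\ge c\ell$. By the first claim, the part of $\|\psi^\dagger\|_2^2$ outside $[y-c,y+c]$ is of smaller order. So is $(\int\psi^\dagger f_Y)^2=O(\ell^2)$.

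For the third, suppose that $f_\varepsilon$ vanishes near zero. If $\beta<1/2$, take $\psi=g=\one_{(0,\ell]}$ in \eqref{eq:adj}. As $f_\varepsilon\star g$ vanishes on a fixed neighborhood of zero, the first claim gives $\ell\le C\ell\|g\|_2=C\ell^{3/2}$, which is false for small $\ell$. If $\beta\ge1/2$, the bound on $\varphi_\varepsilon'$ puts $xf_\varepsilon$ in the Sobolev space $H^\beta$. Multiplying by a smooth function that equals $1/x$ on the support of $f_\varepsilon$ and has bounded derivatives, we get $f_\varepsilon\in H^\beta$. This contradicts $|\varphi_\varepsilon|\ge c\jx^{-\beta}$.
\end{proof}

By the third claim, $c\le f_Y\le L$ on $[1/(5L),4/(5L)]$ for all $F\in\CL$. The second claim therefore applies uniformly to $y\in J:=[2/(5L),3/(5L)]$.

\subsection{Approximation of the two statistics}

For $k\in\{m,n\}$, define
\[
\phi_k=\begin{cases}k^{-(1-2\beta)/(6+4\beta)},&\beta<1/2,\\ h_n^{1/2-\beta},&\beta\ge1/2,\end{cases}
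\qquad e_k=k^{-c_0}\phi_k,\qquad \Gamma=\max(1,h_n^{s-\beta}).
\]
Here $s<1/2$, with $s>\beta$ if $\beta<1/2$. We take $s$ so close to $1/2$, and $c_0>0$ so small, that
\begin{gather}
\sqrt k\,h_k+h_k^{-\beta}k^{-1/2}\log k=O(e_k),\qquad n^{-1/2}h_n^{s-\max(1,\beta)}\log n=O(n^{-c_0}),\label{eq:r1}\\
h_k^{s-\beta}+k^{-(s-\beta)/2}=O(e_k)\quad\text{if }\beta<1/2 .\label{eq:r2}
\end{gather}
This is possible because, by {\bf B}, all the corresponding inequalities between exponents are strict at $s=1/2$ and $c_0=0$. Note that $\phi_n\le\phi_m\le\Gamma$ and $\delta_n:=\Gamma/\sqrt n=O(n^{-c_0})$.

\begin{lemma}\label{lem:orig}
We have $\|\sqrt n(\tilde F_n^d-F)-G\|=O_P(e_n)$ and $\|G\|=O_P(\Gamma)$. The density $\hat f_Y$ of $\hat F_Y$ satisfies $\|\hat f_Y\|=O_P(1)$. If $F$ is concave, then $\|\hat F-F\|=O_P(\delta_n)$ and $\|\hat f_Y-f_Y\|=O_P(n^{-c})$.
\end{lemma}

\begin{proof}
We have $\sqrt n\tilde F_n^d=\sqrt nK_{h_n}\star F+A_{h_n}\star\alpha_n$ and $\|K_{h_n}\star F-F\|\le Ch_n$. As $F_Y$ is $L$-Lipschitz, the first two bounds follow from \eqref{eq:kmt}--\eqref{eq:op0}, \eqref{eq:r1} and \eqref{eq:r2}. In particular $v_n=1+O_P(\delta_n)$. Since $\M$ is a contraction for the supremum norm, $\|\hat F-F\|=O_P(\delta_n)$ if $F$ is concave.

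As $a<1$, \eqref{eq:kmt} gives $\omega_j(\alpha_n)\le O_P(1)2^{-js}$, uniformly over $2^j\le2/h_n$. By \eqref{eq:op}, uniformly in $t\ge0$,
\[
F_n^d(t)\le O_P(1)\{t+n^{-1/2}w(t)\},\qquad w(t)=\sum_{2^j\le2/h_n}\min(1,2^jt)2^{j(\beta-s)} .
\]
This bound is concave in $t$, so it also holds for $\M F_n^d$. Therefore
\begin{equation}\label{eq:mod}
\omega_{\hat F}(t)=\hat F(t)\le O_P(1)\{t+n^{-1/2}w(t)\}.
\end{equation}
The densities $\hat f_Y$ and $f_Y$ are bounded and uniformly continuous, so they are the sums of their dyadic blocks. Lemma \ref{lem:dyadic}, applied to $\xi\varphi_\varepsilon(\xi)$ with $r=1-\beta$, yields
\[
\|\hat f_Y\|\le C\sum_{i\ge0}2^{i(1-\beta)}\omega_i(\hat F),\qquad
\|\hat f_Y-f_Y\|\le C\sum_{i\ge0}2^{i(1-\beta)}\omega_i(\hat F-F).
\]
Now $\sum_i2^{i(1-\beta)}\min(1,2^{j-i})\le C(j+1)2^{j\max(1-\beta,0)}$. Hence, by \eqref{eq:r1},
\[
n^{-1/2}\sum_i2^{i(1-\beta)}w(2^{-i})\le Cn^{-1/2}h_n^{s-\max(1,\beta)}\log n=O(n^{-c_0}).
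\]
With \eqref{eq:mod}, this proves $\|\hat f_Y\|=O_P(1)$. For concave $F$ we have
\[
\omega_i(\hat F-F)\le O_P(1)\{\min(\delta_n,2^{-i})+n^{-1/2}w(2^{-i})\}.
\]
The last claim follows from $\min(\delta_n,2^{-i})\le\delta_n^t2^{-i(1-t)}$ with $t=\min(\beta,1)/2$.
\end{proof}

\begin{lemma}\label{lem:boot}
We have $T_m^*=O_P(\Gamma)$. If $F$ is concave, the following hold.
\begin{enumerate}
\item If $\beta<1/2$, then $T_m^*=D(\hat G+\sqrt m\hat F)+O_P(e_m)$ and $\|\hat G-G^*\|=O_P(e_m)$.
\item If $\beta\ge1/2$, then $T_m^*\ge D(\hat G+\sqrt m\hat F)-C\kappa(T_n+\zeta_n)-O_P(e_m)$, where $\zeta_n=O_P(\phi_n)$ depends only on the original sample.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $T_m^*=D(\sqrt mK_{h_m}\star\hat F+A_{h_m}\star\alpha_m^*)$. Lemma \ref{lem:orig} gives $[B^*\circ\hat F_Y]_s=O_P(1)$. As in its proof, $\|\hat G\|=O_P(\Gamma)$ and $\|A_{h_m}\star\alpha_m^*-\hat G\|=O_P(e_m)$. By concavity, $\omega_{\hat F}(h_m|x|)\le(1+|x|)\hat F(h_m)$, so $\|K_{h_m}\star\hat F-\hat F\|\le C\hat F(h_m)$. Thus
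\[
|T_m^*-D(\hat G+\sqrt m\hat F)|\le C\sqrt m\hat F(h_m)+O_P(e_m).
\]
Since $w\le C\Gamma$ and $D(\hat G+\sqrt m\hat F)\le2\|\hat G\|$, \eqref{eq:mod} gives $T_m^*=O_P(\Gamma)$.

If $\beta<1/2$, then $w(t)\le Ct^{s-\beta}$, and so $\sqrt m\hat F(h_m)=O_P(e_m)$. The function $u=B^*\circ\hat F_Y-B^*\circ F_Y$ satisfies $\omega_j(u)\le O_P(1)\min(n^{-1/2},2^{-j})^s$. By \eqref{eq:op}, $\|\hat G-G^*\|=O_P(n^{-(s-\beta)/2})=O_P(e_m)$.

If $\beta\ge1/2$, then $\sqrt m\hat F(h)\le\kappa(T_n+\zeta_n)/v_n$ with $\zeta_n=\sqrt n|F_n^d(h)|$. By Lemmas \ref{lem:orig} and \ref{lem:var}, $\zeta_n=|G(h)-G(0)|+O_P(e_n)=O_P(\phi_n)$.
\end{proof}

\subsection{Quantiles of the Gaussian statistic}

Let $F\in\CL$. For $r\ge0$, put $S_r=D(G+rF)$, and let $q_r(p)$ be its $p$-quantile. Both are non-increasing in $r$, and $T_n=S_{\sqrt n}+O_P(e_n)$.

\begin{lemma}\label{lem:quant}
Let $k\in\{m,n\}$ and $r=O(\sqrt k)$, and fix $1/2<p<p'<1$.
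\begin{enumerate}
\item There is a deterministic set $\Theta$ of $N$ triples, $k\le N\le k^C$, such that $S'=\max_{\theta\in\Theta}\Delta_\theta(G+rF)$ satisfies $0\le S_r-S'=O_P(e_k)$.
\item $q_r(p)\ge c\phi_k$.
\item $q_r(p')\ge(1+c/\log k)\,q_r(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The process $G'=A_{h_k}\star(B\circ F_Y)$ is within $O_P(e_k)$ of $G$. Consider the continuous distribution function $Q=F_Y\star|A_{h_k}|/\|A_{h_k}\|_1$. By Jensen's inequality,
\[
|G'(t)-G'(t')|\le Ch_k^{-\beta}[B]_s|Q(t)-Q(t')|^s .
\]
For an integer $i$, cut $\R^+$ into $2k^i$ intervals on which $Q+F$ increases by at most $k^{-i}$, and cut $[0,1]$ into $k^i$ equal intervals. Classify the triples by the intervals containing $x,y,z$ and $\lambda$. Within a class, $\Delta_\theta(G'+rF)$ varies by at most $C(h_k^{-\beta}[B]_s+r)k^{-is}$. As $1/h_k=O(k)$, this is $O_P(e_k)$ for a large fixed $i$. Choose one triple in each non-empty class, and add triples if needed so that $N\ge k$. This proves the first claim.

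The interval $J$ contains at least $c/\ell$ disjoint intervals of length $2\ell$. On one of them, $f$ decreases by at most $C\ell$. The corresponding symmetric triple has $\Delta_\theta F\ge-C\ell^2$, so Lemma \ref{lem:var} gives
\[
q_r(p)\ge c\,\Phi^{-1}(p)\,\ell^{1/2-\beta}-Cr\ell^2 .
\]
For the second claim, take for $\ell$ a small multiple of $k^{-1/(3+2\beta)}$ if $\beta<1/2$, and $\ell=h$ otherwise.

For the third, let $u>0$, and let $\sigma_\theta$ be the standard deviation of $\Delta_\theta G$. Since $\Delta_\theta F\le0$, triples with $\sigma_\theta=0$ can be ignored. Put $V_\theta=\Delta_\theta G/\sigma_\theta$ and $b_\theta=(u-r\Delta_\theta F)/\sigma_\theta>0$. Then $\{S'\le u\}=\{V_\theta\le b_\theta\ \forall\theta\}$, and $S'\le(1+\epsilon)u$ implies $V_\theta\le(1+\epsilon)b_\theta$ for all $\theta\in\Theta$. Apply (G2), with $t=2\epsilon\sqrt{\log N}$, to the triples with $b_\theta\le2\sqrt{\log N}$. The probability that $V_\theta>b_\theta$ for one of the others is at most $1/N$. Hence
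\[
\PP(S'\le(1+\epsilon)u)\le\PP(S'\le u)+C\epsilon\log k+1/k\qquad\text{for all }u,\epsilon>0 .
\]
Now let $q=q_r(p)$ and $\epsilon=c'/\log k$. By the first two claims, $S_r-S'=o_P(\epsilon q)$. Therefore
\[
\PP(S_r\le(1+\epsilon)q)\le\PP(S'\le(1-\epsilon)q)+Cc'+o(1)\le\PP(S_r<q)+Cc'+o(1).
\]
As $\PP(S_r<q)\le p$, this is less than $p'$ if $c'$ is small.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $r=O(\sqrt m)$ and $1/2<p<p'<1$. Then $\PP^*\big(D(\hat G+rF)\le q_r(p)\big)\le p'+o_P(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:quant}, $\epsilon=\phi_m/\log^2m$ satisfies $\PP(S_r\le q_r(p)+3\epsilon)\le p'$, and $e_m=o(\epsilon)$. For $\beta<1/2$, the result follows from $\|\hat G-G^*\|=O_P(e_m)$.

Let $\beta\ge1/2$. The covariance of $G(t)$ and $G(t')$ is
\[
\iint A_h(t-x)A_h(t'-y)F_Y(\min(x,y))\,dx\,dy-(K_h\star F)(t)\,(K_h\star F)(t').
\]
The conditional covariance of $\hat G$ has the same form, with $\hat F_Y$ and $\hat F$. Put $u=\hat F_Y-F_Y$, and split both kernels into dyadic blocks. In either variable, the moduli of $u(\min(x,y))$ are at most those of $u$. By Lemma \ref{lem:dyadic}, the blocks $(i,j)$ contribute at most $C2^{(i+j)\beta}\omega_{\max(i,j)}(u)$ to the difference. By Lemma \ref{lem:orig}, the two covariances thus differ by at most
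\[
\Sigma:=C\sum_{2^j\le2/h}2^{2j\beta}\omega_j(u)+C\|\hat F-F\|=O_P(n^{-c}\phi_m^2\log n).
\]
We conclude by the smoothing argument of \cite{CCK15}. Take $\Theta$ from Lemma \ref{lem:quant}. For $v\in\R^\Theta$, let $\Psi(v)=\tau^{-1}\log\sum_\theta e^{\tau v_\theta}$ with $\tau=\epsilon^{-1}\log N$, so that $0\le\Psi(v)-\max v\le\epsilon$. Let $g$ be smooth, with $\one_{(-\infty,1]}\le g\le\one_{(-\infty,2]}$. The absolute values of the second partial derivatives of $g((\Psi-q_r(p))/\epsilon)$ sum to at most $C\epsilon^{-2}\log N$. Interpolating between the two Gaussian vectors, which have the same mean, we get
\[
\PP^*\Big(\max_\Theta\Delta_\theta(\hat G+rF)\le q_r(p)\Big)\le\PP(S'\le q_r(p)+2\epsilon)+C\Sigma\epsilon^{-2}\log N\le p'+o_P(1).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{th:level}, \ref{th:exact} and \ref{th:power}}\label{app:level}

\subsection{Proof of Theorem \ref{th:level}}

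Let $F\in\CL$ depend on $n$ arbitrarily. Fix $1/2<p_1<p_2<p_3<p_4<1-\gamma$ and $\Lambda>1$. Put
\[
\mu=\sqrt nF,\qquad Z=\sqrt nF_n^d,\qquad q=q_{\sqrt n}(p_2),\qquad r=2(\Lambda+1)\sqrt m\le\sqrt n .
\]

We first bound $D(\Lambda\mu-G)$ in terms of $q$. Let $V=\sup_\theta\Delta_\theta G/(q-\Delta_\theta\mu)$. Then $\PP(V\le1)=\PP(S_{\sqrt n}\le q)\ge p_2$. So $V$ has median at most one, and each variable in the supremum has standard deviation at most $1/\Phi^{-1}(p_2)$. By the symmetry of $G$ and (G1),
\begin{equation}\label{eq:tail}
\PP\big(D(\Lambda\mu-G)>\Lambda q\big)=\PP(V>\Lambda)\le\bar\Phi\big((\Lambda-1)\Phi^{-1}(p_2)\big)=:\epsilon_\Lambda .
\end{equation}

Next we bound the critical value from below. We have $\sqrt m\hat F=(\kappa/v_n)\M Z$, and $v_n\ge1/2$ with probability tending to one. Lemma \ref{lem:det}, with $t'=2\kappa$ and the concave function $(\Lambda+1)\mu$, gives
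\[
D(\hat G+\sqrt m\hat F)\ge D(\hat G+rF)-2\kappa\{T_n+D((\Lambda+1)\mu-Z)\}.
\]
By Lemma \ref{lem:orig}, $D((\Lambda+1)\mu-Z)=D(\Lambda\mu-G)+O_P(e_n)$. Lemma \ref{lem:boot} then yields
\[
T_m^*\ge D(\hat G+rF)-R_n-O_P(e_m),\qquad R_n=C\kappa\{T_n+D(\Lambda\mu-G)+O_P(\phi_n)\},
\]
where $R_n$ does not depend on the bootstrap variables. By Lemma \ref{lem:quant}, $e_m=o(q_r(p_3)-q_r(p_2))$. So Lemma \ref{lem:comp} gives $\PP^*(T_m^*\le q_r(p_2)-R_n)\le p_4+o_P(1)$. As $p_4<1-\gamma$, with probability tending to one,
\begin{equation}\label{eq:crit}
c_{\gamma,m}^*\ge q_r(p_2)-R_n\ge q-R_n .
\end{equation}

By Lemma \ref{lem:quant}, $\phi_n=O(q)$. In view of \eqref{eq:tail}, there is a constant $C'$ such that $c_{\gamma,m}^*\ge q-C'\kappa(T_n+q)$ outside an event of probability at most $2\epsilon_\Lambda+o(1)$. Outside this event, rejection implies
\[
T_n>q\,\frac{(1+\eta_n)(1-C'\kappa)}{1+2C'\kappa}\ge q(1+\eta_n-6C'\kappa)\ge q\big(1-o(1/\log n)\big),
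\]
where the last step is \eqref{eq:m}. On the other hand, Lemma \ref{lem:quant} gives $T_n=S_{\sqrt n}+o_P(q/\log n)$ and $q\ge(1+c/\log n)q_{\sqrt n}(p_1)$. Hence
\[
\pi_n(F)\le\PP\big(S_{\sqrt n}>q_{\sqrt n}(p_1)\big)+2\epsilon_\Lambda+o(1)\le1-p_1+2\epsilon_\Lambda+o(1).
\]
Let $\Lambda\to\infty$ and then $p_1\uparrow1-\gamma$. The last assertion of the theorem follows from Theorem \ref{th:exact}, applied to the uniform distribution on $[0,1]$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:exact}}

Here $F$ is fixed, so the law of $G$ does not depend on $n$. We claim that
\begin{equation}\label{eq:two}
T_n=D(G+\sqrt nF)+o_P(1),\qquad T_m^*=D(G^*+\sqrt mF)+o_P(1).
\end{equation}
Under {\bf E} and {\bf B}, this follows from Lemmas \ref{lem:orig} and \ref{lem:boot}. Under {\bf E1} and {\bf B$'$}, take $\max(\beta,2\beta/\rho)<s<1/2$. Then \eqref{eq:kmt}--\eqref{eq:op0} give $\|\sqrt n(\tilde F_n^d-F)-G\|=o_P(1)$, and hence $\|\hat F-F\|=O_P(n^{-1/2})$. It follows that $\sqrt m\|K_{h_m}\star\hat F-F\|=o_P(1)$ and $\|\alpha_m^*-B^*\circ F_Y\|=O_P(m^{-s/2})$. Since $h_m^{-\beta}m^{-s/2}\to0$, we obtain $\|A_{h_m}\star\alpha_m^*-G^*\|=o_P(1)$, and \eqref{eq:two} holds again.

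As $r\to\infty$, $D(u+rF)$ decreases to a limit $\Xi(u)\ge0$. The functional $\Xi$ is convex and Lipschitz, and $\Xi(0)=0$. By \eqref{eq:two}, $T_n$ converges in distribution to $\Xi(G)$, and so does $T_m^*$, conditionally in probability.

We finish along the lines of \cite{BDL}, with Lemma \ref{lem:var} in place of the support condition. The density $f_Y$ is continuous and positive at some point of $I$. By Lemma \ref{lem:var}, some triple $\theta$ in $I$ has $\operatorname{Var}\Delta_\theta G>0$. In particular, $G$ is almost surely not affine on $I$. As $\Delta_\theta F=0$, we have $\Xi(G)\ge\Delta_\theta G$, so $\PP(\Xi(G)=0)\le1/2$. Let $1/2<p<1-\gamma<p'<1$. By (G3), the distribution function of $\Xi(G)$ takes the values $p$ and $p'$ at continuity points $u<u'$. Then $u\le c_{\gamma,m}^*\le u'$ with probability tending to one. As $\eta_n\to0$, all limit points of $\pi_n(F)$ lie in $[1-p',1-p]$. Let $p,p'\to1-\gamma$. \hfill$\Box$

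\subsection{Proof of Theorem \ref{th:power}}

By Lemma \ref{lem:boot} and Markov's inequality, $c_{\gamma,m}^*=O_P(\Gamma)$. By Lemma \ref{lem:orig}, $T_n\ge\sqrt nD(F)-O_P(\Gamma)$. The first claim follows, since $s$ can be taken arbitrarily close to $1/2$.

For the second, let $F_0$ be uniform on $[0,1]$, and let $f_Y$ be the corresponding density of $Y$. Fix an integer $i\ge\beta+1/2$. Let $\psi\ne0$ be the derivative of order $2i$ of a smooth function supported in $[-1,1]$, with $\|\psi\|\le1$. For $\epsilon\le1$ and $\ell\le1/4$, let $F_1\in\DL$ have density $\one_{[0,1]}+g$, where $g(t)=\epsilon\psi((t-1/2)/\ell)$. The compactly supported primitive of $\psi$ is not concave on $[-2,2]$, so $D(F_1)\ge c\epsilon\ell$. With $u=f_\varepsilon\star g$ we have $|u|\le\epsilon f_Y$, and the $\chi^2$ divergence for one observation is $\int u^2/f_Y$.

If $\beta<1/2$, take $\ell=1/4$ and $\epsilon=4d_n/c$. The divergence is at most $\epsilon^2=o(1/n)$.

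If $\beta\ge1/2$, take $\epsilon=1$ and $\ell=d_n/c$. As $\FF\psi$ vanishes to order $2i$ at zero, Plancherel's identity and Leibniz's rule give
\[
\|u\|_2\le C\ell^{\beta+1/2},\qquad \|(\cdot-1/2)^iu\|_2\le C\ell^{\beta+i+1/2}.
\]
By Lemma \ref{lem:var}, $f_Y\ge c$ on $[1/4,3/4]$. So the divergence is at most
\[
C\|u\|_2^2+\int_{|t-1/2|>1/4}|u|\le C\ell^{1+2\beta}=o(1/n).
\]
In both cases, the total variation distance between the laws of the sample under $F_0$ and $F_1$ tends to zero. \hfill$\Box$

\section{Proof of Theorem \ref{th:strict}}\label{app:strict}

Let $\mathcal S$ be the set of elements of $\CL$ with density $(1-\epsilon)g(t)+\epsilon(1+t)^{-2}$, where $0<\epsilon<1$ and $g$ is a compactly supported density from $\CL$. This set is dense. Indeed, $(1+t)^{-2}$ is a density from $\CL$ because $L\ge3$, and any $F\in\CL$ is approximated by following its tangent from a remote point until the value one is reached. The main step is the following lemma.

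\begin{lemma}\label{lem:bad}
Under the assumptions of the second claim of Theorem \ref{th:strict}, there is $\gamma'>\gamma$ such that every $F^0\in\mathcal S$ is the limit of a sequence $F_n\in\CL$ with $\limsup_n\pi_n(F_n)\ge\gamma'$.
\end{lemma}

\subsection{Proof of the theorem}

Strict concavity means that $\Delta_\theta F<0$ for all rational triples. Each of these conditions defines an open set containing $\mathcal S$. So a generic $F$ is strictly concave.

The test is a measurable function of the sample, so $|\pi_n(F_1)-\pi_n(F_2)|\le n\|f_1-f_2\|_1$. Hence the sets
\[
\mathcal O_i(t)=\bigcup_{n\ge i}\{F\in\CL:\pi_n(F)>t-1/i\}
\]
are open, and $\limsup_n\pi_n\ge t$ on their intersection. Replacing $F$ by its chord on a short subinterval of $J$ gives a nearby element of $\CL$ to which Theorem \ref{th:exact} applies. So each $\mathcal O_i(\gamma)$ is dense, which proves the first claim. By Lemma \ref{lem:bad}, each $\mathcal O_i(\gamma')$ is dense, which proves the second.

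If $F$ is strictly concave, the directional derivative of $\M$ at $F$ is the identity on continuous functions vanishing at infinity \cite[Proposition 2.1]{BF}. Thus $S_r\to0$ as $r\to\infty$. Choose $\bar m_n\ll n$ tending to infinity so slowly that $S_{\sqrt n}=o_P(\phi_{\bar m_n})$. The variable $D(\Lambda\mu-G)$ is stochastically smaller than $S_{\sqrt n}$. So for $m\le\bar m_n$, both $T_n$ and $R_n$ in \eqref{eq:crit} are $o_P(\phi_m)$, while $q_r(p_2)\ge c\phi_m$. This proves the third claim. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:bad}}

We work along a subsequence on which $\kappa^2\log n$ is bounded away from zero. The words ``with high probability'' mean with probability tending to one. Put
\[
\ell=n^{-1/100},\qquad\sigma=\ell^{1/2-\beta}.
\]
Take $N\asymp\ell^{-1/2}$ intervals $I_j=[t_j,t_j+\ell]\subset J$ with $t_{j+1}-t_j=3\sqrt\ell$. Let $I_j^-$ be $I_j$ with a segment of length $\ell^3$ removed at each end. Define $F=F_n$ by replacing $F^0$ by its chord on every $I_j^-$. Then $F_n\in\CL$ and $F_n\to F^0$.

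We take $s-\beta>\frac23(\frac12-\beta)$, so that $s>1/3$. Fix $e=\sigma n^{-c}$, with $c$ so small that $e_m$, $e_n$, $\sigma^{4/3}$ and $\sqrt{\ell\log n}$ are all $o(e)$. Constants may depend on $F^0$ in Step 1 only.

\medskip
\noindent\emph{Step 1: localization.} We show that, with high probability, every triple satisfying
\begin{equation}\label{eq:loc}
\Delta_\theta G\ge\sigma/2\quad\text{and}\quad\Delta_\theta F\ge-n^{-1/3}
\end{equation}
lies in one of the $I_j$. The same then holds with $G^*$ in place of $G$.

Write $|\theta|=\min(y-x,z-y)$. Subadditivity of the modulus of continuity gives
\begin{equation}\label{eq:thin}
|\Delta_\theta u|\le3\omega_u(|\theta|).
\end{equation}
By \eqref{eq:op0}, $\omega_G(\ell^2)$ and $\|G-A_{\ell^2}\star(B\circ F_Y)\|$ are $O_P(\sigma^{4/3})$. Let $R=\ell^{-6}$. As $\|M_{\ell^2}'\|_2\le C$, we have $\int_{|t|>R/2}|A_{\ell^2}|\le CR^{-1/2}$. Also $1-F_Y(R/2)\le C/R$, because $F^0\in\mathcal S$ and $\varphi_\varepsilon$ is Lipschitz. Hence
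\[
\sup_{t\ge R}|G(t)|=O_P(\sigma^{4/3}+R^{-1/2}+\ell^{-2\beta}R^{-s})=o_P(\sigma).
\]
We may therefore assume that $3\omega_G(\ell^2)<\sigma/2$, that $|G|\le\sigma/10$ on $[R,\infty)$, and that $\|G\|\le\log n$.

Let $\theta$ satisfy \eqref{eq:loc}. By \eqref{eq:thin}, $|\theta|>\ell^2$. Integration by parts gives $-\Delta_\theta F=\int\tau_\theta\,d(-f)$, where $\tau_\theta$ is the tent function on $[x,z]$ with peak $\tau_\theta(y)=\lambda(y-x)\ge|\theta|/2$. Outside the $I_j^-$, we have $d(-f)\ge c(1+t)^{-3}dt$.

If $y>2R$, then $\lambda G(x)\ge3\sigma/10$. This forces $x<R$ and $\lambda\ge c\sigma/\log n$. Integrating over $[R,2R]$ gives $-\Delta_\theta F\ge c\lambda/R\ge\ell^7$, which contradicts \eqref{eq:loc}.

Suppose that $y\le2R$ and that $[x,z]$ lies in no $I_j$. Then $[x,z]$ contains an interval of length $\ell^3$ that is within distance $\ell$ of $y$ and avoids the interiors of the $I_j^-$. Indeed, one can take one of the two removed segments if $y\in I_j$, and $[y,y+\ell^3]$ if $y$ is in no $I_j$. On the middle third of this interval, $\tau_\theta\ge\ell^4/8$. So $-\Delta_\theta F\ge c\ell^7R^{-3}=cn^{-1/4}$, which again contradicts \eqref{eq:loc}.

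\medskip
\noindent\emph{Step 2: independent pieces.} Let $U_j=[t_j-\sqrt\ell,t_j+\sqrt\ell]$, and define
\[
G_j(t)=\int_{U_j}\one_{(t_j,t]}^\dagger\sqrt{f_Y}\,dW\quad(t\in I_j),\qquad D_j=\sup_{\theta\text{ in }I_j}\Delta_\theta G_j .
\]
The $G_j$ are independent, since the $U_j$ are disjoint. Define $G_j^*$ and $D_j^*$ in the same way from $G^*$. By \eqref{eq:wn} and Lemma \ref{lem:var}, the increments of $G_j$ have standard deviation at most $C|t-t'|^{1/2-\beta}$. Those of $G-G_j$ on $I_j$ have standard deviation at most $C|t-t'|/\sqrt\ell$. Dudley's bound, (G1) and a union bound give
\begin{equation}\label{eq:pieces}
\mathbb E\sup_{I_j}|G_j|\le C\sigma,\qquad\max_j\sup_{I_j}|G-G(t_j)-G_j|=O_P(\sqrt{\ell\log n}).
\end{equation}
The affine contraction of $I_j$ onto $I_j^-$ preserves $\lambda$ and moves points by at most $\ell^3$. Since $F$ is affine on $I_j^-$, with high probability,
\begin{equation}\label{eq:Slow}
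S_{\sqrt n}\ge\max_jD_j-e .
\end{equation}

Let $\nu>0$ be a constant, to be chosen at the end. None of the constants $c_1,c_2,\varrho,p_0$ below depends on it. Lemma \ref{lem:var} gives $\PP(D_j>u)\ge\bar\Phi(Cu/\sigma)$ for $u\ge0$. By (G3), we can choose $u_n>0$ such that the numbers $p_j=\PP(D_j>u_n)$ sum to $\nu$, and then $u_n\ge c_1\sigma\sqrt{\log n}$. By \eqref{eq:pieces} and (G1), $p_j=\bar\Phi(x_j)$ with $x_j\ge c\sqrt{\log n}$. In particular $\max_jp_j\to0$. Using (G1) again, and $\bar\Phi(x+t)\le e^{-xt}\bar\Phi(x)$, we find $c_2\in(0,1)$ such that
\begin{equation}\label{eq:ratio}
\PP(D_j>u_n+\kappa\sigma)\le\bar\Phi(x_j+c\kappa)\le(1-c_2)p_j .
\end{equation}
This is where the lower bound on $\kappa^2\log n$ is essential.

Finally, for fixed $\varrho\in(0,1)$, (G1) shows that $\max_j\omega_{G_j^*}(\varrho\ell)\le C\sigma(1+\varrho^{1/2-\beta}\sqrt{\log n})$ with high probability. By \eqref{eq:thin}, we can fix $\varrho$ so small that, with high probability,
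\begin{equation}\label{eq:small}
\Delta_\theta G_j^*\le u_n/2\quad\text{for all $j$ and all $\theta$ in $I_j$ with }|\theta|<\varrho\ell .
\end{equation}

\medskip
\noindent\emph{Step 3: curvature of $\hat F$.} Let $\Pi$ be smooth and compactly supported, with $\Pi(t)=t(1-t)$ on $[0,1]$. Put $\Pi_j=\Pi((\cdot-t_j)/\ell)$, so that $\Delta_\theta\Pi_j=-(y-x)(z-y)/\ell^2$ for $\theta$ in $I_j$. By \eqref{eq:pieces}, there is $C_0$ with $\PP(\sup_{I_j}|G_j|\le C_0\sigma/2)\ge1/2$. Let $\Lambda=(4C_0+4)/\varrho^2$, and consider the independent events
\[
E_j=\Big\{\sup_{I_j}|G_j-\Lambda\sigma\Pi_j|\le C_0\sigma\Big\}.
\]
By {\bf E2} and Plancherel's identity, $g_j=f_\varepsilon\star\Pi_j'$ satisfies $\|g_j\|_2\le C/\sigma$. Shift the white noise by $\Lambda\sigma\one_{U_j}g_j/\sqrt{f_Y}$, whose $L^2$ norm is at most $C\Lambda$. By \eqref{eq:adj} and Lemma \ref{lem:var}, this adds to $G_j(t)$ the quantity
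\[
\Lambda\sigma\int_{U_j}\one_{(t_j,t]}^\dagger\,g_j=\Lambda\sigma\Pi_j(t)+O(\sqrt\ell),
\]
uniformly in $t\in I_j$. As $\sqrt\ell=o(\sigma)$, (G4) gives $\PP(E_j)\ge p_0$ for a constant $p_0\in(0,1)$.

Let $Z=\sqrt nF_n^d$. With high probability, the following holds for all $j$ such that $E_j$ occurs. By Lemma \ref{lem:orig}, \eqref{eq:pieces} and the concavity of $F$,
\[
\Delta_\theta Z\le(2C_0+1)\sigma+\Lambda\sigma\Delta_\theta\Pi_j\qquad\text{for }\theta\text{ in }I_j .
\]
A triple with $y\in I_j$ and $\Delta_\theta Z\ge\sigma$ satisfies \eqref{eq:loc}, so it lies in $I_j$. Hence $0\le\M Z-Z\le(2C_0+1)\sigma$ on $I_j$. For $\theta$ in $I_j$ with $|\theta|\ge\varrho\ell$, it follows that $\Delta_\theta\M Z\le(4C_0+2-\Lambda\varrho^2)\sigma=-2\sigma$. As $v_n\le2$, such triples satisfy
\begin{equation}\label{eq:curv}
\sqrt m\,\Delta_\theta\hat F\le-\kappa\sigma .
\end{equation}

\medskip
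\noindent\emph{Step 4: conclusion.} By Lemma \ref{lem:boot}, $T_m^*=D(G^*+\sqrt m\hat F)+o_P(e)$. Recall that $\hat F$ is concave and $\sqrt m\|\hat F-F\|=o_P(1)$. So, with high probability, every triple with $\Delta_\theta(G^*+\sqrt m\hat F)\ge\sigma$ satisfies \eqref{eq:loc} for $G^*$, and lies in some $I_j$. With \eqref{eq:pieces}, \eqref{eq:small} and \eqref{eq:curv}, this shows that, with high probability,
\[
T_m^*\le e+\max\Big\{u_n/2,\ \max_j\big(D_j^*-\kappa\sigma\one_{E_j}\big)\Big\}.
\]
By Chebyshev's inequality, $\sum_jp_j\one_{E_j}\ge p_0\nu-o_P(1)$. Hence, by \eqref{eq:ratio} and independence,
\[
\PP^*(T_m^*\le u_n+e)\ge\prod_j\big\{1-p_j(1-c_2\one_{E_j})\big\}-o_P(1)\ge\exp\{-\nu(1-c_2p_0)\}-o_P(1).
\]
Now choose $\nu$, $p$ and $p'$ such that
\[
\max\{1/2,\exp(-\nu)\}<p<p'<1-\gamma<\exp\{-\nu(1-c_2p_0)\}.
\]
Then $c_{\gamma,m}^*\le u_n+e$ with high probability. On the other hand, $\PP(\max_jD_j\le u_n)\to\exp(-\nu)<p$, so \eqref{eq:Slow} gives $q_{\sqrt n}(p)\ge u_n-e$. As $e=o(u_n/\log n)$, Lemma \ref{lem:quant} yields $q_{\sqrt n}(p')\ge u_n+3e$. Since $T_n\ge S_{\sqrt n}-e$ with high probability,
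\[
\pi_n(F_n)\ge\PP\big(S_{\sqrt n}\ge q_{\sqrt n}(p')\big)-o(1)\ge1-p'-o(1).
\]
The number $\gamma'=1-p'$ exceeds $\gamma$ and does not depend on $F^0$. \hfill$\Box$

\end{document}
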